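# Harmonic extensions of circle homeomorphisms: a sharp pointwise estimate, and flexibility without quasiconformality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaf, Marković and Mesbah proved that a circle homeomorphism is Weil–Petersson if and only if its quasiconformal harmonic extension has square-integrable Beltrami coefficient. We show that this coefficient is bounded pointwise by the Berezin transform of the modulus of the coefficient of any quasiconformal extension, and that the kernel is optimal. Their theorem therefore holds in $L^p$ for all $p\ge1$, and for Carleson and Hölder conditions. We show that it fails for all $p<1$. The Hopf differential is a global real-analytic coordinate on every coset of the $p$-integrable Teichmüller space. Finally, *every* circle homeomorphism extends to a harmonic diffeomorphism whose Beltrami coefficient lies in all $L^p$. This answers a question of Diaf, Marković and Mesbah in the negative.

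## 1. Introduction

### Notation

On the unit disk $\mathbb D$ put $\ell(z)=1-|z|^2$, $\rho=2/\ell$ and $g=\rho^2|dz|^2$. The hyperbolic distance, balls, area and Laplacian are $d$, $B(z,R)$, $dA$ and $\Delta=\ell^2\partial_z\partial_{\bar z}$. We write $\|\cdot\|_p$ for the norm of $L^p(dA)$, and $dm=dx\,dy/\pi$. All homeomorphisms preserve orientation, and "harmonic" refers to the target metric $g$.

Let $\mathrm{QS}_K$ be the set of circle homeomorphisms with a $K$-quasiconformal extension $F:\mathbb D\to\mathbb D$, and write $\mu_F=F_{\bar z}/F_z$. Let $T^p$ be the set of those with a quasiconformal extension satisfying $\|\mu_F\|_p<\infty$. Thus $T^2$ is the Weil–Petersson class. Put
$$\mathcal H^p=\{\bar q/\rho^2:\ q\text{ holomorphic on }\mathbb D\}\cap L^p(dA).$$

A quasisymmetric $\varphi$ has a unique quasiconformal harmonic extension $\Phi=\Phi_\varphi$ [M, LT]. We encode its Hopf differential $q=\rho^2(\Phi)\Phi_z\overline{\Phi_{\bar z}}$ and its Bers embedding by two elements of $\mathcal H^\infty$:
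$$\nu_\varphi=\bar q/\rho^2,\qquad \sigma_\varphi(z)=-\tfrac12\ell(z)^2\,\bar z^{-4}S_f(1/\bar z).$$
Here $f$ is a quasiconformal map of the sphere with coefficient $\mu_F$ in $\mathbb D$ and $0$ outside, and $S_f$ is its Schwarzian derivative. The function $\sigma_\varphi$ does not depend on the extension $F$.

The Bergman projection and the Berezin transform are
$$P\mu(z)=3\int_{\mathbb D}\frac{\ell(z)^2\mu(w)}{(1-\bar zw)^4}\,dm(w),$$
$$\mathcal Bv(z)=\int_{\mathbb D}\frac{\ell(z)^2v(w)}{|1-\bar zw|^4}\,dm(w)=\frac1{4\pi}\int_{\mathbb D}\frac{v(w)\,dA(w)}{\cosh^4(d(z,w)/2)}.$$

### Previous results

Diaf, Marković and Mesbah [DMM] proved that $\varphi\in T^2$ if and only if $\mu_\Phi\in L^2(dA)$. They asked whether a harmonic map with square-integrable Beltrami coefficient must be quasiconformal. For minimal Lagrangian extensions of circle homeomorphisms the answer is yes [DMSST]. Earlier, G. Yao [Y] had treated symmetric homeomorphisms.

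The strongest subsequent results I know are those of Martin and C. Yao [MY1].

- For $\varphi\in T^2$, the map $\Phi$ uniquely minimises the anti-holomorphic energy among monotone Sobolev maps. The minimum is comparable to $\|\nu_\varphi\|_2^2$, and the dilatation of $\Phi$ has an explicit bound.
- For $p>1$, a homeomorphism of finite distortion with $\int|\mu|^p(1-|\mu|^2)^{-\max(2,p)/2}dA<\infty$ has boundary values in $T^p$.

For $1+1/\sqrt2<p<2$ they also characterise $T^p$ by a different minimiser, which is not harmonic [MY2].

To my knowledge, the characterisation of $T^p$, $p<\infty$, by the harmonic extension was known only for $p=2$. Nor was it known that every circle homeomorphism extends to a harmonic diffeomorphism.

### New results

**Theorem A.** *For each $K\geq 1$ there is $C=C(K)$ with the following property. Let $F$ be any $K$-quasiconformal extension of $\varphi$, and let $\Phi=\Phi_\varphi$. Then, everywhere in $\mathbb D$,*
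$$|\nu_\varphi-P\mu_F|\le C\,\mathcal B(|\mu_F|^2),\qquad |\nu_\varphi-\sigma_\varphi|\le C\,\mathcal B(|\sigma_\varphi|^2),\tag{1}$$
$$|\mu_\Phi|\le|\nu_\varphi|\le C\,\mathcal B|\mu_F|.\tag{2}$$
*The kernel is optimal: if $K>1$, $0\le\mathsf k\in L^1(dm)$, and $|\mu_\Phi(0)|\le\int\mathsf k\,|\mu_F|\,dm$ for all such $F$, then $\mathsf k\ge3$ almost everywhere.*

**Corollary B.** *Let $F,\varphi,\Phi,C$ be as above.*

*(a) For $1\le p\le\infty$ we have $\|\mu_\Phi\|_p\le\|\nu_\varphi\|_p\le C\|\mu_F\|_p$. Hence*
$$\varphi\in T^p\iff\mu_\Phi\in L^p(dA)\iff\nu_\varphi\in\mathcal H^p.$$
*More generally, let $\mu_F$ be invariant under a Fuchsian group $\Gamma$, possibly trivial, and let $\Theta\ge0$ be convex and nondecreasing. Then*
$$\int_{\mathbb D/\Gamma}\Theta(|\mu_\Phi|/C)\,dA\le\int_{\mathbb D/\Gamma}\Theta(|\mu_F|)\,dA.$$

*(b) The range $p\ge1$ is sharp: some $\varphi\in\bigcap_{p>0}T^p$ has $\mu_\Phi\notin L^p(dA)$ for every $p<1$.*

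*(c) For $p>1/2$, the quantities $\|\nu_\varphi\|_p$ and $\|\sigma_\varphi\|_p$ are comparable, with constants depending on $K$ and $p$. Moreover $\|\nu_\varphi-\sigma_\varphi\|_1\le C\|\sigma_\varphi\|_2^2$.*

*(d) If $|\mu_F|^2\ell^{-1}dm$ is a Carleson measure, or a vanishing Carleson measure, then so is $|\mu_\Phi|^2\ell^{-1}dm$. If $\mu_F=O(\ell^\alpha)$ with $0<\alpha<2$, then $\mu_\Phi=O(\ell^\alpha)$.*

By the known descriptions of the corresponding boundary classes, (d) shows that the harmonic extension also characterises strongly quasisymmetric homeomorphisms [FKP, AZ] and $C^{1+\alpha}$ diffeomorphisms, $0<\alpha<1$ [Ma].

**Theorem C.** *Let $1\le p<\infty$. There is $C=C(K,p)$ such that, for $\varphi_0,\varphi_1\in\mathrm{QS}_K$,*
$$C^{-1}\|\sigma_{\varphi_1\circ\varphi_0^{-1}}\|_p\le\|\nu_{\varphi_1}-\nu_{\varphi_0}\|_p\le C\|\sigma_{\varphi_1\circ\varphi_0^{-1}}\|_p.\tag{3}$$
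*For every quasisymmetric $\varphi_0$, the map $h\mapsto\nu_{h\circ\varphi_0}-\nu_{\varphi_0}$ is a real-analytic diffeomorphism of $\mathrm{Aut}(\mathbb D)\backslash T^p$ onto $\mathcal H^p$.*

For $p=2$ this gives the analogue of Wolf's parametrisation [Wo] on every component of the Takhtajan–Teo Hilbert manifold [TT].

**Theorem D.** *Let $\varphi$ be any homeomorphism of $\mathbb S^1$. Let $\omega:[0,1]\to[0,\infty)$ be continuous with $\omega(0)=0$, and let $\varepsilon>0$. Then $\varphi$ extends to a homeomorphism $H$ of $\overline{\mathbb D}$ which is a harmonic diffeomorphism of $\mathbb D$ and satisfies*
$$\int_{\mathbb D}\omega(|\mu_H|)\,dA<\varepsilon .$$

Taking $\omega(t)=1/\log(e/t)$ gives $\mu_H\in L^p(dA)$ for all $p>0$. If $\varphi\notin T^2$, this $H$ is not quasiconformal. So the question of [DMM] has a negative answer, even for harmonic diffeomorphisms that are homeomorphisms of the closed disk. Without quasiconformality, the condition $\mu\in L^2$ places no restriction on the boundary map.

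The proofs do not use the results of [DMM], [MY1] or [MY2]. The constant $C(K)$ comes from compactness and is not explicit.

## 2. Preliminaries

In Sections 2–5, $\lesssim$ hides constants depending only on $K$ and on the exponents involved.

**Harmonic maps.** We use the following results of Wan [W]; see also [TW]. Every $\nu\in\mathcal H^\infty$ comes from a quasiconformal harmonic diffeomorphism $\Phi$ of $\mathbb D$, unique up to postcomposition with $\mathrm{Aut}(\mathbb D)$. For any quasiconformal harmonic diffeomorphism $\Phi$, the function $u=\log(\rho^2(\Phi)|\Phi_z|^2/\rho^2)$ satisfies $0\le u\le C$, where $C$ depends only on the maximal dilatation $K(\Phi)$. The definitions and Bochner's formula give
$$\mu_\Phi=e^{-u}\nu,\qquad\Delta u=\mathcal N(u,|\nu|^2),\qquad\mathcal N(u,s):=2(e^u-1)-2e^{-u}s.\tag{4}$$
In particular,
$$\Delta u\ge2u-2|\nu|^2.\tag{5}$$

The singular values of $d\Phi$ are $e^{u/2}(1\pm|\mu_\Phi|)$, so $\Phi$ is bi-Lipschitz with constant controlled by $K(\Phi)$. By quasiconformal compactness and elliptic regularity, normalised harmonic diffeomorphisms of uniformly bounded dilatation subconverge to another such map. The convergence is uniform on $\overline{\mathbb D}$ and smooth on compact subsets of $\mathbb D$.

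**Quasiconformal maps.** We use these standard facts [L, AIM].

- Normalised $K$-quasiconformal maps converge when their coefficients converge almost everywhere.
- A $K$-quasiconformal self-map of $\mathbb D$ with identity boundary values moves points a distance at most $C(K)$.
- $\sigma_\varphi=0$ only if $\varphi$ is Möbius.
- (Ahlfors–Weill.) If $\mu_F\in\mathcal H^\infty$, then $\sigma_\varphi=\mu_F$.

**Invariance.** Replacing $F$ by $\gamma_1\circ F\circ\gamma$, with $\gamma,\gamma_1\in\mathrm{Aut}(\mathbb D)$, pulls back $\mu_F$, $P\mu_F$, $\nu_\varphi$ and $\sigma_\varphi$ by $\gamma$ as Beltrami differentials. Also $\mathcal B(v\circ\gamma)=(\mathcal Bv)\circ\gamma$. So pointwise estimates need only be proved at $0$, where
$$P\mu(0)=3\int\mu\,dm,\qquad\mathcal Bv(0)=\int v\,dm .$$
We write $\|\cdot\|_m$ for the norm of $L^2(dm)$. For $\xi\in\mathcal H^p$, $0<p<\infty$, subharmonicity gives
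$$|\xi(z)|^p\lesssim\int_{B(z,1)}|\xi|^p\,dA.\tag{6}$$

**The Berezin transform.** With respect to $dA$, the kernel of $\mathcal B$ is symmetric and has mass $1$. The Forelli–Rudin estimate [HKZ, Theorem 1.7] says that
$$\mathcal B(\ell^\alpha)\lesssim\ell^\alpha\qquad(-1<\alpha<2).\tag{7}$$
By Cauchy–Schwarz, $(\mathcal Bv)^2\le\mathcal B(\ell^{-1/2})\,\mathcal B(\ell^{1/2}v^2)$ for $v\ge0$. Hence, for $a\in\{1,2\}$,
$$\int(\mathcal Bv)^2\ell^a\,dA\lesssim\int\mathcal B(\ell^{a-1/2})\,\ell^{1/2}v^2\,dA\lesssim\int v^2\ell^a\,dA.\tag{8}$$
For $a=2$ this says that $\mathcal B$ is bounded on $L^2(dm)$.

The next lemma is known, with explicit constants in [MY1]. We deduce it from existence and uniqueness alone.

**Lemma 1.** *$K(\Phi_\varphi)$ is bounded on $\mathrm{QS}_K$. Hence so are $\|u\|_\infty$, $\|\nu_\varphi\|_\infty$ and the bi-Lipschitz constant of $\Phi_\varphi$.*

*Proof.* Take any sequence $\varphi_n\in\mathrm{QS}_K$, and let $\mu_n$ be the coefficients of $K$-quasiconformal extensions. Choose $\gamma_{n,j}\in\mathrm{Aut}(\mathbb D)$ so that the balls $\gamma_{n,j}(B(0,j))$, $n,j\geq1$, are pairwise disjoint. Define $\mu$ by $\gamma_{n,j}^*\mu=\mu_n$ on $B(0,j)$, and $\mu=0$ off these balls. Let $\varphi$ be a corresponding boundary map.

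As $j\to\infty$ we have $\gamma_{n,j}^*\mu\to\mu_n$ pointwise. So, after normalisation, the maps $\Phi_\varphi\circ\gamma_{n,j}$ subconverge to a quasiconformal harmonic extension of $\varphi_n$. By uniqueness, $K(\Phi_{\varphi_n})\le K(\Phi_\varphi)$ for all $n$. ∎

For $c>0$, the resolvent $G_c=(c-\Delta)^{-1}$ has a positive symmetric kernel of mass $1/c$. Its norm on each $L^p(dA)$, $1\le p\le\infty$, is therefore at most $1/c$.

**Lemma 2.** *Let $v\ge0$ be bounded and continuous, and let $b\ge0$ be bounded and locally Lipschitz. Suppose that on $\{v>0\}$ the function $v$ is $C^2$ and $\Delta v\ge cv-b$. Then $v\le G_cb$.*

*Proof.* The function $\chi=-\log\ell\ge0$ is proper and $\Delta\chi=1$. At a positive maximum of $v-G_cb-\epsilon\chi$ we have $0\ge c(v-G_cb)-\epsilon$. Thus $v-G_cb-\epsilon\chi\le\epsilon/c$ everywhere. Let $\epsilon\to0$. ∎

Since $\partial_u\mathcal N\ge2e^u$, Lemma 2 applied to $|u_1-u_0|$ shows that, for given $\nu$, the equation in (4) has at most one bounded solution.

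## 3. Proof of Theorem A

We first show that $\nu_\varphi$ and $\sigma_\varphi$ agree up to an error quadratic in $\nu_\varphi$. Compactness then lets us absorb that error, however large $K$ is. Write $\nu=\nu_\varphi$ and $\sigma=\sigma_\varphi$.

The first lemma is a second-order form of an estimate of Astala and Zinsmeister [AZ].

**Lemma 3.** *If $\mu=\mu_F$ and $\|\mu\|_\infty\le k<1$, then*
$$|\sigma-P\mu|\le\frac3{1-k}\mathcal B(|\mu|^2),\qquad|\sigma|\le\frac3{1-k}\mathcal B|\mu|.$$

*Proof.* Let $f(z)=z+b/z+O(z^{-2})$ be the principal solution for $\mu$, extended by zero. Then $S_f=-6bz^{-4}+O(z^{-5})$, so
$$\sigma(0)=3b=3\int f_{\bar z}\,dm.$$
We have $f_{\bar z}=\mu+\mu\,\mathcal Sf_{\bar z}$, where the Beurling transform $\mathcal S$ is an isometry of $L^2(\mathbb C)$. Hence $\|f_{\bar z}\|_m\le\|\mu\|_m/(1-k)$, and
$$|\sigma(0)-P\mu(0)|=3\Big|\int\mu\,\mathcal Sf_{\bar z}\,dm\Big|\le\frac{3\|\mu\|_m^2}{1-k}.$$
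The second inequality follows from $|P\mu|\le3\mathcal B|\mu|$ and $|\mu|^2\le k|\mu|$. ∎

**Lemma 4.** $|\nu-\sigma|\lesssim\mathcal B(|\nu|^2)$.

*Proof.* By (5) and $u\ge0$, we have $\Delta(u^2)\ge4u^2-4u|\nu|^2$. For $r<1$ let $w_r=(r^2-|z|^2)^2$. This function and its gradient vanish on $|z|=r$, and inside that circle $\partial_z\partial_{\bar z}w_r=4|z|^2-2r^2\le2$. Green's formula gives
$$\int_{|z|<r}\frac{w_r}{\ell^2}\,(4u^2-4u|\nu|^2)\,dm\le\int_{|z|<r}w_r\,\partial_z\partial_{\bar z}(u^2)\,dm\le2\|u\|_m^2 .$$
Let $r\to1$, using dominated convergence. We get $\|u\|_m^2\le2\int u|\nu|^2dm$, so
$$\|u\|_m\le2\|\nu\|_\infty\|\nu\|_m.$$

The mean value property gives $\nu(0)=3\int\nu\,dm$. Since $\mu_\Phi=e^{-u}\nu$,
$$|\nu(0)-P\mu_\Phi(0)|\le3\int u|\nu|\,dm\le6\|\nu\|_\infty\|\nu\|_m^2 .$$
Lemma 3, applied to the extension $\Phi$, gives $|\sigma(0)-P\mu_\Phi(0)|\lesssim\|\nu\|_m^2$. All constants are controlled by Lemma 1. ∎

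**Lemma 5.** *For each $\epsilon>0$ there is $\delta=\delta(\epsilon,K)>0$ such that $\mathcal B|\sigma|(z)\le\delta$ implies $|\nu(z)|\le\epsilon$.*

*Proof.* Otherwise, by invariance, there are $\varphi_n\in\mathrm{QS}_K$ with $\int|\sigma_{\varphi_n}|\,dm\to0$ and $|\nu_{\varphi_n}(0)|>\epsilon$. By Lemma 1 we may assume that $\Phi_{\varphi_n}$ converges smoothly on compact sets to some $\Phi_{\varphi_\infty}$. Then $|\nu_{\varphi_\infty}(0)|\ge\epsilon$.

The Beltrami coefficients converge pointwise, so $\sigma_{\varphi_n}\to\sigma_{\varphi_\infty}$ pointwise. By Fatou's lemma $\sigma_{\varphi_\infty}=0$. Thus $\varphi_\infty$ is Möbius, and by uniqueness so is $\Phi_{\varphi_\infty}$. This gives $\nu_{\varphi_\infty}=0$, a contradiction. ∎

*Proof of Theorem A.* Lemmas 1 and 5 give, for every $\epsilon>0$,
$$|\nu|^2\le\epsilon|\nu|+C(\epsilon,K)\,\mathcal B|\sigma| .$$
Insert this in Lemma 4, whose constant we call $C_1=C_1(K)$:
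$$|\nu|\le|\sigma|+C_1\epsilon\,\mathcal B|\nu|+C_1C(\epsilon,K)\,\mathcal B\mathcal B|\sigma|.$$
Take norms in $L^2(dm)$. They are finite because $\nu$ and $\sigma$ are bounded. By (8), we can choose $\epsilon=\epsilon(K)$ so that the middle term has norm at most $\frac12\|\nu\|_m$. Therefore $\|\nu\|_m\lesssim\|\sigma\|_m$.

Lemma 3 and (8) give $\|\sigma\|_m\lesssim\|\mu_F\|_m$. By invariance, these two bounds say that
$$\mathcal B(|\nu|^2)\lesssim\mathcal B(|\sigma|^2)\lesssim\mathcal B(|\mu_F|^2)\quad\text{everywhere in }\mathbb D.$$
Together with Lemmas 3 and 4, this proves (1). Then (2) follows from $|P\mu_F|\le3\mathcal B|\mu_F|$, $|\mu_F|\le1$ and $u\ge0$.

For optimality, take $\mu_F=t\mathbf 1_E$ with $E$ measurable and $t\downarrow0$. By (1) and (2), $\nu(0)=3t\,m(E)+O(t^2)$ and $\|\nu\|_\infty=O(t)$. By (5) and Lemma 2, $u=O(t^2)$. So $\mu_\Phi(0)=3t\,m(E)+O(t^2)$. This forces $\int_E\mathsf k\,dm\ge3m(E)$ for every $E$. ∎

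## 4. Proof of Corollary B

**(a)** By (2) and Jensen's inequality, $\Theta(|\nu|/C)\le\mathcal B(\Theta(|\mu_F|))$. The kernel of $\mathcal B$ is invariant, symmetric and of mass $1$. Unfolding therefore gives $\int_{\mathbb D/\Gamma}\mathcal Bv\,dA=\int_{\mathbb D/\Gamma}v\,dA$ for $\Gamma$-invariant $v\ge0$. This proves the integral inequalities, and $p=\infty$ is immediate from (2). The equivalences follow because $\Phi$ is itself a quasiconformal extension of $\varphi$.

**(b)** For $n\ge3$ put $a_n=1/(n\log^2n)$. Let $\beta_n$ be the push-forward, as a Beltrami differential, of $\mathbf 1_{\{|z|^2<a_n\}}$ by an automorphism sending $0$ to a point $z_n$. Then
$$|P\beta_n(z_n)|=3a_n,\qquad\mathcal B|\beta_n|(z_n)=a_n.$$
Choose the $z_n$ inductively so far apart that the supports are disjoint and, for $j\ne n$, we have $d(z_j,z_n)>2$ and $\mathcal B|\beta_j|(z_n)\le2^{-j}a_n$.

Let $\mu_F=t\sum\beta_n$ with $0<t\le1/3$. Its support has area $\sum4\pi a_n/(1-a_n)<\infty$, so $\varphi\in T^p$ for all $p>0$. By (1), for a small fixed $t$ and all $n$,
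$$|\nu(z_n)|\ge2ta_n-2Ct^2a_n\ge ta_n .$$
For $p<1$ we have $\sum a_n^p=\infty$, so $\nu\notin L^p$ by (6). As $u$ is bounded, $\mu_\Phi\notin L^p$.

**(c)** The last assertion follows by integrating (1). By (1) and Lemma 4,
$$|\nu|\lesssim|\sigma|+\mathcal B|\sigma|,\qquad|\sigma|\lesssim|\nu|+\mathcal B|\nu|.$$
So it suffices to prove $\|\mathcal B|\xi|\|_p\lesssim\|\xi\|_p$ for $\xi\in\mathcal H^p$. This is clear for $p\ge1$.

For $p<1$ put $v=|\xi|\ell^2$. By (6), $\sup v^p\lesssim\int v^pdA$. Hence
$$\int v\,dA\le(\sup v)^{1-p}\int v^pdA\lesssim\Big(\int v^pdA\Big)^{1/p}.$$
By invariance this reads
$$(\mathcal B|\xi|(z))^p\lesssim\int|\xi(w)|^p\cosh^{-4p}(d(z,w)/2)\,dA(w).$$
The kernel is integrable in $z$ when $p>1/2$.

**(d)** The measure $|\mu|^2\ell^{-1}dm$ is Carleson exactly when $\int|\mu\circ\gamma|^2\ell\,dA$ is bounded over $\gamma\in\mathrm{Aut}(\mathbb D)$. It is vanishing Carleson exactly when this integral also tends to $0$ as $|\gamma(0)|\to1$ (see [G, Chapter VI]). Apply (2) and (8) with $a=1$ and $v=|\mu_F\circ\gamma|$. The last assertion follows from (2) and (7). ∎

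## 5. Proof of Theorem C

Let $\Phi_i,\nu_i,u_i$ belong to $\varphi_i$. Put $h=\varphi_1\circ\varphi_0^{-1}\in\mathrm{QS}_{K^2}$, and let $\Psi,\nu_h,u_h,q_h$ belong to $h$. By Corollary B(c), we may replace $\sigma_h$ by $\nu_h$ in (3).

### The lower bound

By (4), where $u_1\ne u_0$ we have
$$\Delta|u_1-u_0|\ge2|u_1-u_0|-C|\nu_1-\nu_0|.$$
Lemma 2 gives $\|u_1-u_0\|_p\lesssim\|\nu_1-\nu_0\|_p$, and hence $\|\mu_{\Phi_1}-\mu_{\Phi_0}\|_p\lesssim\|\nu_1-\nu_0\|_p$. The extension $\Phi_1\circ\Phi_0^{-1}$ of $h$ has coefficient
$$\left(\frac{\mu_{\Phi_1}-\mu_{\Phi_0}}{1-\overline{\mu_{\Phi_0}}\mu_{\Phi_1}}\cdot\frac{(\Phi_0)_z}{\overline{(\Phi_0)_z}}\right)\circ\Phi_0^{-1}.\tag{9}$$
Since $\Phi_0$ is bi-Lipschitz, Corollary B(a) yields $\|\nu_h\|_p\lesssim\|\nu_1-\nu_0\|_p$.

### The upper bound

Write $v^*(z)=\sup_{B(z,1)}|v|$. We have
$$\sup_{B(z,R)}|v|\le C\int_{B(z,R+1)}v^*dA.$$
Consequently $\|v^{**}\|_p\lesssim\|v^*\|_p$ and $\|(v\circ\Phi_0)^*\|_p\lesssim\|v^*\|_p$.

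In Lemma 2 we have $\Delta G_cb\ge-b$. The local mean value inequality then gives $(G_cb)^*(z)\lesssim\int_{B(z,2)}G_cb\,dA+b^{**}(z)$. So that lemma also yields
$$\|v^*\|_p\le C(c)\|b^*\|_p.\tag{10}$$

Put $a=(u_h+|\nu_h|)^*$. By (5), (6) and (10), $\|a^*\|_p\lesssim\|\nu_h\|_p$. We have
$$\Psi^*g=(e^{u_h}+e^{-u_h}|\nu_h|^2)\,g+2\operatorname{Re}(q_h\,dz^2).$$
Cauchy's estimate for $q_h$ and the interior gradient estimate for (4) give $|\Psi^*g-g|+|\nabla(\Psi^*g)|\lesssim a$. Now $\nabla d\Psi$ is $d\Psi$ applied to the difference of the Levi-Civita connections of $\Psi^*g$ and $g$, so $|\nabla d\Psi|\lesssim a$. Since $\Phi_0$ is harmonic, the map $J=\Psi\circ\Phi_0$ and its tension field $\tau$ satisfy
$$|\tau|+|J^*g-\Phi_0^*g|\lesssim a\circ\Phi_0.\tag{11}$$

The maps $J$ and $\Phi_1$ have the same boundary values and controlled dilatation. So $\psi=d(\Phi_1,J)\lesssim1$.

We apply the second variation formula for distance, as in [SY]. Consider two points at distance $\psi>0$, and tangent vectors there whose components normal to the joining geodesic are $x$ and $y$. The Hessian of $d$ on this pair equals
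$$\frac{(x^2+y^2)\cosh\psi-2xy}{\sinh\psi}\ge x^2\tanh\psi.$$
The singular values of $d\Phi_1$ are bounded below, and $\psi$ is bounded. Hence $\Delta\psi\ge c\psi-|\tau|$ on $\{\psi>0\}$, with $c=c(K)>0$. By (10) and (11),
$$\|\psi^*\|_p+\|\tau^*\|_p\lesssim\|\nu_h\|_p.\tag{12}$$

Fix a point, and use isometries to move it and its image under $\Phi_1$ to $0$. On $B(0,1)$, both $\Phi_1$ and $J$ have bounded derivatives and take values in a fixed compact subset of $\mathbb D$. Subtracting their tension equations, we find that $Y=\Phi_1-J$ satisfies
$$|Y_{z\bar z}|\lesssim|Y|+|\nabla Y|+|\tau|.$$
The interior gradient estimate gives $|\nabla Y(0)|\lesssim\sup_{B(0,1)}(|Y|+|\tau|)$. Thus $|\Phi_1^*g-J^*g|\lesssim\psi^*+\tau^*$ everywhere.

The Hopf differential is the $(2,0)$-part of the pulled-back metric. So (11) and (12) give $\|\nu_1-\nu_0\|_p\lesssim\|\nu_h\|_p$. This proves (3).

### Analyticity

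By Corollary B, $h\in T^p$ if and only if $\sigma_h\in\mathcal H^p$. So (3) and Wan's theorem show that the map in Theorem C is a bijection.

We use the following facts from [WM, Lemma 3.2 and §4], due to [TT] for $p=2$.

- The map $\mu_F\mapsto\sigma$ is holomorphic from $\{\mu\in L^p\cap L^\infty:\|\mu\|_\infty<1\}$ to $\mathcal H^p$.
- $\sigma$ is a chart for $\mathrm{Aut}(\mathbb D)\backslash T^p$, and right translations are biholomorphic.

For $\eta\in\mathcal H^p$, let $\varphi_\eta$ satisfy $\nu_{\varphi_\eta}=\nu_0+\eta$, and put $\Lambda(\eta)=\sigma_{\varphi_\eta\circ\varphi_0^{-1}}$. Since $\varphi_0$ is arbitrary, it suffices to show that $\Lambda$ is a real-analytic local diffeomorphism at $0$.

Let $X$ be the space of bounded continuous real functions in $L^p$, with norm $\|\cdot\|_\infty+\|\cdot\|_p$. It is a Banach algebra, stable under multiplication by bounded continuous functions. So
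$$R(v,\eta)=\mathcal N(u_0+v,|\nu_0+\eta|^2)-\mathcal N(u_0,|\nu_0|^2)$$
is a real-analytic map $X\times\mathcal H^p\to X$. Its $v$-derivative at $(0,0)$ is multiplication by a function $V$ with $2\le V\le c$, for some constant $c$. The operator $v\mapsto G_c((c-V)v)$ on $X$ has norm at most $1-2/c$.

By the analytic implicit function theorem, the equation $v=G_c(cv-R(v,\eta))$ has a real-analytic solution $v(\eta)$ near $\eta=0$. The function $u_0+v(\eta)$ is then the unique bounded solution of (4) for $\nu_0+\eta$. Hence
$$\mu_{\Phi_{\varphi_\eta}}=e^{-u_0-v(\eta)}(\nu_0+\eta).$$
By (9), $\Lambda$ is real-analytic near $0$. The dilatations are also uniformly bounded there.

By (3), $\|\eta\|_p\lesssim\|\Lambda(\eta)\|_p$ near $0$, so $d\Lambda(0)$ is bounded below. Given $\xi\in\mathcal H^p$ and small $t>0$, the Ahlfors–Weill theorem and (3) provide $\eta_t=O(t)$ with $\Lambda(\eta_t)=t\xi$. Then $d\Lambda(0)(\eta_t/t)\to\xi$, so $d\Lambda(0)$ has dense range. It is therefore invertible, and the inverse function theorem completes the proof. ∎

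## 6. Proof of Theorem D

We construct harmonic diffeomorphisms from larger and larger disks $\mathbb D_r=\{|z|<r\}$ onto $\mathbb D$. At each step, Runge's theorem makes the Hopf differential very large on thin walls crossing the new annulus. The walls then act as ideal boundary. Between them the map is almost conformal, and their shape steers the boundary values.

Iterated Runge approximation of this kind goes back to Jorge–Xavier [JX] and Nadirashvili [N] for minimal surfaces. Collin and Rosenberg [CR] constructed harmonic diffeomorphisms by a different iteration.

Below, $D(a,t)$, $\operatorname{diam}$, $\operatorname{dist}$ and $\Delta_0$ are Euclidean. The measure $dA$ is always the hyperbolic area of the unit disk.

### Two lemmas

Let $\Omega\subset\mathbb D$ be a simply connected domain containing $0$, with hyperbolic density $\rho_\Omega\ge2$, and let $q$ be a polynomial. By Wan's theorem there is a quasiconformal harmonic diffeomorphism $f=\Phi_{\Omega,q}$ of $\Omega$ onto $\mathbb D$ with Hopf differential $q$. We normalise it by $f(0)=0$ and $f_z(0)>0$.

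The function $w=\log(\rho^2(f)|f_z|^2)$ satisfies
$$\Delta_0w=2e^w-2|q|^2e^{-w},\qquad e^w\ge\rho_\Omega^2,\qquad|\mu_f|=|q|e^{-w}<1.\tag{13}$$
By Koebe's theorem,
$$|\mu_f(z)|\le4|q(z)|\operatorname{dist}(z,\partial\Omega)^2.\tag{14}$$

**Lemma 6.** *Let $(\Omega,q)$ and $(\Omega_j,q_j)$ be as above, with $\Omega\subset\Omega_j$. Suppose that $q_j\to q$ locally uniformly on $\Omega$ and that $\liminf e^{w_j}\ge\rho_\Omega^2$ pointwise on $\Omega$. Then $\Phi_{\Omega_j,q_j}\to\Phi_{\Omega,q}$ in $C^\infty_{\rm loc}(\Omega)$.*

*Proof.* Let $V\Subset\Omega$ be a Jordan domain and $M_j=\sup_V|q_j|$. The function $\log((1+M_j)\rho_V^2)$ is a supersolution of the equation in (13) and tends to $\infty$ at $\partial V$. By the maximum principle,
$$4\le e^{w_j}\le(1+M_j)\rho_V^2\quad\text{on }V.$$
By elliptic estimates, every subsequence of $(w_j)$ has a further subsequence converging in $C^\infty_{\rm loc}(\Omega)$ to a solution $w_\infty$. Letting $V$ exhaust $\Omega$, we get
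$$\rho_\Omega^2\le e^{w_\infty}\le(1+\sup\nolimits_\Omega|q|)\,\rho_\Omega^2.$$
Uniqueness of bounded solutions of (4) gives $w_\infty=w$.

So the pulled-back metrics $(e^{w_j}+|q_j|^2e^{-w_j})|dz|^2+2\operatorname{Re}(q_jdz^2)$ converge. The maps are locally uniformly Lipschitz and harmonic, so they subconverge smoothly. Any limit has the same pulled-back metric, orientation and normalisation as $\Phi_{\Omega,q}$, and hence equals it. ∎

**Lemma 7.** *For each $\delta>0$ there is $\kappa\in(0,1)$ with the following property. Let $f$ be a diffeomorphism of a plane domain $\Omega$ onto $\mathbb D$, with $|\mu_f|\le1/2$ on $\Omega\cap D(a,t)$. Let $E\subset\Omega\setminus D(a,t)$ and $E'\subset\Omega$ be path-connected, with $\operatorname{diam}f(E)>\delta$. If every path in $\Omega$ from $E$ to $E'$ meets $D(a,\kappa t)$, then $\operatorname{diam}f(E')\le\delta$.*

*Proof.* Otherwise both images contain continua of diameter at least $\delta$. By the Loewner property of the disk [Nä], the paths joining two such continua in $\mathbb D$ have modulus at least some $c(\delta)>0$.

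Each of these paths contains the image of a path in $\Omega$ crossing the ring $\kappa t<|z-a|<t$, where $f$ is $3$-quasiconformal. So the modulus is at most $6\pi/\log(1/\kappa)$. This is a contradiction for small $\kappa$. ∎

### The inductive step

Fix $\varphi$ and $\omega$. A map $f=\Phi_{\mathbb D_r,q}$ is quasiconformal, so it extends to a homeomorphism $\overline{\mathbb D}_r\to\overline{\mathbb D}$. Extend it to a continuous map on $\overline{\mathbb D}$ by $f(z)=f(rz/|z|)$ for $|z|\ge r$. Put
$$e(f)=\max_{\mathbb S^1}|f-\varphi|,\qquad I(f)=\int_{\mathbb D_r}\omega(|\mu_f|)\,dA.$$

**Proposition 8.** *Let $f=\Phi_{\mathbb D_r,q}$, $r<R<1$ and $\eta>0$, and let $L\subset\mathbb D_r$ be compact. There is a polynomial $\tilde q$ such that $\tilde f=\Phi_{\mathbb D_R,\tilde q}$ satisfies:*

1. $\|\tilde f-f\|_{C^2(L)}<\eta$;
2. $I(\tilde f)<I(f)+\eta$;
3. $e(\tilde f)<\eta$;
4. *if $e(f)<1$, then* $\max_{\overline{\mathbb D}}|\tilde f-f|\le2e(f)+\eta$.

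*Proof.* **Step 0: coordinates and constants.** Write $f(re^{i\theta})=e^{i\beta(\theta)}$ and $\varphi(e^{i\theta})=e^{i\phi(\theta)}$, with $\beta,\phi$ increasing homeomorphisms of $\mathbb R$. If $e(f)<1$, choose these lifts so that $|\beta-\phi|\le2e(f)$.

Put $h_s=\beta^{-1}\circ\phi$ for $0\le s\le r$, and $h_R=\mathrm{id}$. For $r\le s\le R$, interpolate linearly in $s$. Define
$$Z(s,\theta)=se^{ih_s(\theta)}.$$
Then $se^{i\theta}\mapsto Z(s,\theta)$ is a homeomorphism of $\overline{\mathbb D}_R$, and
$$f(Z(r,\theta))=\varphi(e^{i\theta}),\qquad Z(R,\theta)=Re^{i\theta}.$$

Let $E=\overline{\mathbb D}_{r/2}$ and $Q=1+\max_{\overline{\mathbb D}}|q|$. Choose $\delta>0$ with $9\delta<\min(\eta,1,\operatorname{diam}f(E))$, and take $\kappa$ from Lemma 7. Choose $t\in(0,r/2)$ with $16Qt^2\le1/2$. Choose $s_0\in(r-\kappa t,r)$ so that $L\subset\mathbb D_{s_0}$ and
$$|f(Z(s,\theta))-\varphi(e^{i\theta})|<\delta\qquad(s_0\le s\le r).\tag{15}$$

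**Step 1: attaching channels.** For large $N$ put $\theta_k=2\pi k/N$. For $0<\alpha_N<\pi/N$ define the walls and their complement by
$$W_N=\{Z(s,\theta):r\le s\le R,\ \min\nolimits_k|\theta-\theta_k|\ge\alpha_N\},\qquad\Omega_N=\mathbb D_R\setminus W_N .$$
As $\alpha_N\uparrow\pi/N$, the walls shrink to $N$ smooth arcs. So we may fix $\alpha_N$ with $A(W_N)<1/N$.

The Jordan domain $\Omega_N$ consists of $\mathbb D_r$ and $N$ channels. Let $f_N=\Phi_{\Omega_N,q}$. By uniform continuity of $Z$,
$$\sup_{r\le|z|\le R}\operatorname{dist}(z,\partial\Omega_N)\to0\qquad(N\to\infty).\tag{16}$$
By Carathéodory's kernel theorem, $\rho_{\Omega_N}\to\rho_{\mathbb D_r}$ on $\mathbb D_r$. Lemma 6 then gives $f_N\to f$ in $C^\infty_{\rm loc}(\mathbb D_r)$. By (14) and (16), $\sup_{\Omega_N\setminus\mathbb D_r}|\mu_{f_N}|\to0$. Since $A(\mathbb D_R)<\infty$, for large $N$ we have
$$\int_{\Omega_N}\omega(|\mu_{f_N}|)\,dA+A(W_N)\max\omega<I(f)+\eta.\tag{17}$$

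Let $c_k=Z([s_0,R)\times\{\theta_k\})$ be the core of the $k$-th channel, and let $a_k=Z(r,\theta_k)$. For large $N$ and all $k$, the mouth $Z(\{r\}\times[\theta_k-\alpha_N,\theta_k+\alpha_N])$ lies in $D(a_k,\kappa t)$. So does $c_k\cap\mathbb D_r$. Thus every path in $\Omega_N$ from $E$ to $c_k$ meets this disk.

On $\Omega_N\cap D(a_k,t)$, (14) gives $|\mu_{f_N}|\le4Q(2t)^2\le1/2$. Also $\operatorname{diam}f_N(E)>\delta$ for large $N$. Lemma 7 yields
$$\operatorname{diam}f_N(c_k)\le\delta\quad\text{for all }k.\tag{18}$$
Fix $N$ so large that all this holds, that $\|f_N-f\|_{C^2(\overline{\mathbb D}_{s_0})}<\delta$, and that $\varphi(e^{i\theta})$ oscillates by less than $\delta$ on each $[\theta_k,\theta_{k+1}]$.

**Step 2: filling in the walls.** For large $j$ let
$$X_j=\overline{\mathbb D}_{r-1/j}\cup\{Z(s,\theta):0\le s\le R,\ \min\nolimits_k|\theta-\theta_k|\le\alpha_N-1/j\}.$$
Every compact subset of $\Omega_N$ lies in $X_j$ for large $j$. The set $X_j\cup W_N$ is a union of $N+1$ disjoint closed Jordan domains, so its complement is connected. By Runge's theorem there are polynomials $q_j$ with
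$$|q_j-q|\le1/j\ \text{ on }X_j,\qquad|q_j|\ge j\ \text{ on }W_N .$$
Let $\tilde f_j=\Phi_{\mathbb D_R,q_j}$, with associated function $w_j$.

Let $V$ be a Jordan domain containing $\overline{\Omega}_N$. By (13) we have:

- $\Delta_0w_j\le2e^{w_j}$;
- $e^{w_j}>j$ on $W_N\cap\mathbb D_R$;
- $w_j\to\infty$ at $\partial\mathbb D_R$.

The function $v=\log\rho_V^2$ solves $\Delta_0v=2e^v$ and is bounded on $\overline\Omega_N$. Since $\partial\Omega_N\subset W_N\cup\partial\mathbb D_R$, the maximum principle gives $w_j\ge v$ on $\Omega_N$ for large $j$. Letting $V$ decrease to $\overline\Omega_N$, the kernel theorem gives $\liminf_j e^{w_j}\ge\rho_{\Omega_N}^2$.

By Lemma 6, $\tilde f_j\to f_N$ in $C^\infty_{\rm loc}(\Omega_N)$. So for large $j$,
$$\|\tilde f_j-f\|_{C^2(\overline{\mathbb D}_{s_0})}<\delta,\tag{19}$$
and $I(\tilde f_j)<I(f)+\eta$ by (17) and bounded convergence.

Next we control the outer ends $b_k=Re^{i\theta_k}$ of the cores. Choose $t'\in(0,t)$ so that $D(b_k,t')\cap\mathbb D_R\subset X_j$ for all $k$ and all large $j$. On these sets $|q_j|\le Q$, so $|\mu_{\tilde f_j}|\le1/2$ by (14). Lemma 7 gives
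$$\operatorname{diam}\tilde f_j(D(b_k,\kappa t')\cap\mathbb D_R)\le\delta.$$
The rest of the core, $c_k\setminus D(b_k,\kappa t')$, is a fixed compact subset of $\Omega_N$. With (18), we obtain for large $j$
$$\operatorname{diam}\tilde f_j(\overline{c_k})<3\delta\quad\text{for all }k.\tag{20}$$
Fix such a $j$ and put $\tilde f=\tilde f_j$. Assertions 1 and 2 hold.

**Step 3: uniform control.** The cell $\Pi_k=Z([s_0,R]\times[\theta_k,\theta_{k+1}])$ has relative boundary in $\overline{\mathbb D}_R$ equal to
$$\overline{c_k}\ \cup\ Z(\{s_0\}\times[\theta_k,\theta_{k+1}])\ \cup\ \overline{c_{k+1}}.$$
By (15), (19), (20) and the choice of $N$, the homeomorphism $\tilde f:\overline{\mathbb D}_R\to\overline{\mathbb D}$ maps this boundary into $D_k=D(\varphi(e^{i\theta_k}),6\delta)$.

The set $\overline{\mathbb D}\setminus D_k$ is connected. Its preimage in $\overline{\mathbb D}_R$ is therefore connected, contains $0\notin\Pi_k$, and misses the relative boundary of $\Pi_k$. Hence $\tilde f(\Pi_k)\subset D_k$, and
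$$|\tilde f(Z(s,\theta))-\varphi(e^{i\theta})|<7\delta\qquad(s_0\le s\le R).\tag{21}$$
Taking $s=R$ proves assertion 3.

On $\overline{\mathbb D}_r$, (15), (19) and (21) give $|\tilde f-f|<8\delta$. For $r\le s\le R$ we have $f(Z(s,\theta))=e^{i\beta(h_s(\theta))}$, and $\beta(h_s(\theta))$ lies between $\phi(\theta)$ and $\beta(\theta)$. So if $e(f)<1$, then (21) gives $|\tilde f-f|\le2e(f)+7\delta$ there. For $|z|\ge R$ both maps are constant along radii. This proves assertion 4. ∎

### Conclusion

Fix $0<r_0<r_1<\cdots$ tending to $1$. Start with $f_0(z)=z/r_0=\Phi_{\mathbb D_{r_0},0}$, so that $I(f_0)=0$. Obtain $f_{n+1}$ on $\mathbb D_{r_{n+1}}$ from $f_n$ by Proposition 8, with $\eta=\eta_n$ and $L=L_n$. Here $L_0=\{0\}$ and $L_n=\overline{\mathbb D}_{r_{n-1}}$ for $n\ge1$.

To choose $\eta_n$, let $d_n>0$ be such that every map within $C^1(L_n)$-distance $d_n$ of $f_n$ has positive Jacobian and values in $\mathbb D$ on $L_n$. Take
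$$\eta_n=2^{-n-2}\min(1,\varepsilon,d_0,\dots,d_n).$$

By assertions 3 and 4, the maps $f_n$ converge uniformly on $\overline{\mathbb D}$ to a continuous map $H$ with $H|_{\mathbb S^1}=\varphi$. By assertion 1 they converge in $C^2_{\rm loc}(\mathbb D)$, so $H$ is harmonic. By the choice of $\eta_n$, $H$ maps $\mathbb D$ into $\mathbb D$ and has positive Jacobian.

Since $H(\mathbb S^1)=\mathbb S^1$, the local diffeomorphism $H:\mathbb D\to\mathbb D$ is proper. It is therefore a covering, and hence a diffeomorphism. Thus $H$ is a continuous bijection of $\overline{\mathbb D}$, so it is a homeomorphism. Finally, by Fatou's lemma and assertion 2,
$$\int_{\mathbb D}\omega(|\mu_H|)\,dA\le\liminf I(f_n)\le\sum_n\eta_n<\varepsilon.\qquad∎$$
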